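\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CP}{\mathcal P}
\newcommand{\M}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
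\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Twisted quantum affinizations and quiver varieties]{Twisted quantum affinizations and $K$-theory of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply-laced Kac-Moody algebra $\g$ and a diagram automorphism $\mu$ satisfying the linking condition, we give a geometric realization of the $\mu$-twisted quantum affinization of $\g$. It acts on the $K$-theory of the $\mu$-fixed loci of Nakajima's quiver varieties, taken equivariantly for framing symmetries which commute with $\mu$ up to a root of unity. This covers all twisted quantum affine algebras, and the twisted quantum toroidal algebras of simply-laced type. When no edge lies inside a $\mu$-orbit, we show that the divided powers also act, and we construct standard and simple modules for every nonzero value of $q$. As an application, we prove a Kazhdan-Lusztig type character formula for the quantum affine algebras of types $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$ at all roots of unity. The simple characters are foldings of untwisted ones if the orders of $q$ and $\mu$ are coprime, but not in general.
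\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\g$ is a simply-laced Kac-Moody Lie algebra and $\mu$ is a diagram automorphism of $\g$.

\subsection{Geometric realization of twisted quantum affinizations}
For $\g$ of finite type, Drinfeld \cite{Dr} attached to $(\g,\mu)$ an algebra of currents, and Damiani \cite{Da} proved that it is the twisted quantum affine algebra. Chen, Jing, Kong and Tan \cite{CJKT1,CJKT2} extended the construction to Kac-Moody algebras. For affine $\g$, the classical limits of their twisted quantum affinizations are the enveloping algebras of extended cores of nullity $2$ extended affine Lie algebras.

When $\mu=\mathrm{id}$, much of the representation theory rests on Nakajima's action on the equivariant $K$-theory of quiver varieties \cite{N01}, which was preceded in type $A$ by \cite{GV}. It produces standard modules for every $\g$. In finite type it gives the characters of the simple modules, also at roots of unity \cite{N04}. Varagnolo and Vasserot \cite{VV} have since treated the untwisted algebras of non-symmetric type by critical $K$-theory. As far as we know, no such realization has been available for $\mu\ne\mathrm{id}$. Twisted characters have instead been compared algebraically with untwisted ones, by Hernandez \cite{He} for Kirillov-Reshetikhin modules and by Negu\c{t} and Wang \cite{NW} by means of shuffle algebras.

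In this paper we carry out Nakajima's program for twisted quantum affinizations. Let $X$ be the fixed locus of $\mu$ on a quiver variety with framing space $W$. Henderson and Licata \cite{HL} showed that such loci are again quiver varieties, so the ordinary $K$-theory of $X$ only carries an untwisted algebra. The twist comes from the group. We use automorphisms $\theta$ of $W$ with
\begin{equation}\label{eq:intro}
\theta\mu=\xi\mu\theta,
\end{equation}
where $\xi$ is a primitive root of unity. Scalars act trivially on the quiver variety, so $\theta$ preserves $X$. On the tautological bundles, \eqref{eq:intro} says that applying $\mu$ multiplies the spectral parameter by $\xi$, which is the symmetry of the twisted currents. We call the part of equivariant $K$-theory supported on such elements the \emph{twining $K$-theory}.

Our main result, Theorem \ref{thm:main}, is that the $\mu$-twisted quantum affinization acts on the twining $K$-theory of $X$ and of its central fibre. The generators are line bundles on the correspondences which remove one copy of the regular representation of $\langle\mu\rangle$. The theorem holds for every $\mu$ satisfying the linking condition of \cite{CJKT2}, so type $A_{2n}^{(2)}$ is included.

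\subsection{Simple modules at roots of unity}
Specializing the action at a group element $g$ gives a module $M_g$ on the homology of a $g$-fixed locus. Let $\ep$ be the corresponding value of $q$.

Suppose first that $\ep^\Z\cap\xi^\Z=\{1\}$. Then the fixed locus is one of Nakajima's graded or cyclic quiver varieties, and twisted simple characters are foldings of untwisted ones (Corollary \ref{cor:fold}). For $\ep$ of infinite order, this is a geometric explanation of the comparison in \cite{He,NW}. For the remaining $\ep$, the fixed locus belongs to a translation quiver which closes up through a power of $\mu$. Varieties of this kind were studied by Scherotzke \cite{Sch}. The comparison with the untwisted algebra then fails (Example \ref{ex}), but the geometry still applies.

Assume that no edge lies inside a $\mu$-orbit. We prove that $M_g$ is a highest weight module over the divided power form for every $\ep$, and that its simple quotient is given by the intersection form (Theorem \ref{thm:std}). In finite type, we express all composition multiplicities of $M_g$ through intersection cohomology (Theorem \ref{thm:KL}). This determines the simple characters in types $A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$ at every root of unity. We do not treat non-simply-laced $\g$, nor type $A_{2n}^{(2)}$ at roots of unity.

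Several tools are adapted from the untwisted theory. The residue calculus follows Negu\c{t} \cite{Ne}. The use of Hall-Littlewood polynomials and the induction on the top of a module follow \cite{N01}. The passage to intersection cohomology is Ginzburg's method \cite{CG}. Taking traces of a diagram automorphism is modelled on Lusztig's treatment of non-symmetric quantum groups \cite{Lu}.

The paper is arranged as follows. Section \ref{sec:alg} recalls the algebras, and Section \ref{sec:geo} introduces the varieties and their twining $K$-theory. The action is constructed in Section \ref{sec:act}. In Section \ref{sec:spec} we specialize it and state the results on simple modules, which are proved in Section \ref{sec:proof}.

We write $\N$ for the nonnegative integers, $\Z_N=\Z/N\Z$ and $\A=\C[q^{\pm1}]$. All $K$-groups and homology groups have complex coefficients, and $H_*$ is Borel-Moore homology.

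\section{Twisted quantum affinizations}\label{sec:alg}
In this section, we fix a presentation of the twisted quantum affinization with trivial central charge.

\subsection{Diagram automorphisms}
Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, and write $i\sim j$ if $a_{ij}=-1$. Let $N_0$ be the order of $\mu$, let $N_i$ be the size of the orbit of $i$, and let $\check I$ be a totally ordered set of orbit representatives.

We always assume the linking condition (LC1) of \cite[Lemma 2.1]{CJKT2}. It says that either $i$ has no neighbour in its own orbit, or $N_i$ is even and $\mu^{N_i/2}(i)$ is the only such neighbour. Put $s_i=1$ in the first case and $s_i=2$ in the second. The condition (LC2) is automatic here, and (LC3) is not needed.

We call $\mu$ \emph{admissible} if all $s_i=1$. Put $N=N_0$ if $\mu$ is admissible, and $N=2N_0$ otherwise. Set
\begin{gather*}
\xi=e^{2\pi\sqrt{-1}/N},\qquad d_i=N/N_i,\qquad q_i=q^{d_i},\\
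\Gamma_{ij}=\{k\in\Z_N\mid a_{i\mu^k(j)}\neq0\},\qquad b_{ij}=\sum_{k\in\Z_N}a_{i\mu^k(j)}.
\end{gather*}
Note that $d_i$ is even if $s_i=2$. Hence $b_{ii}=(3-s_i)d_i$ is always even.

\subsection{The algebra $\U$}
For $i,j\in\check I$, set
\[
F^\pm_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}(z-\xi^kq^{\pm a_{i\mu^k(j)}}w),\qquad
G^\pm_{ij}(z,w)=\prod_{k\in\Gamma_{ij}}(q^{\pm a_{i\mu^k(j)}}z-\xi^kw).
\]
Suppose that $i\ne j$ and $\Gamma_{ij}\neq\emptyset$. Let $\Gamma^{e}_{ij}$ be the smallest coset of a subgroup which contains $\Gamma_{ij}$, and let $d_{ij}$ be its size. Let $\bar F^\pm_{ij}$ and $\bar G^\pm_{ij}$ be the products of $z-\xi^kq^{\mp1}w$ and of $q^{\mp1}z-\xi^kw$ over $k\in\Gamma^e_{ij}\setminus\Gamma_{ij}$. We also need
\begin{align*}
p_{ij}^\pm(z,w)&=(z^{d_i}+q_i^{\mp1}w^{d_i})^{s_i-1}\,\frac{q^{\pm2d_{ij}}z^{d_{ij}}-w^{d_{ij}}}{q_i^{\pm2}z^{d_i}-w^{d_i}},\\
p_i^\pm(z_1,z_2,z_3)&=z_1^{d_i}-(q_i^{\pm1}+q_i^{\pm2})z_2^{d_i}+q_i^{\pm3}z_3^{d_i}.
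\end{align*}

\begin{de}\label{de:U}
Let $\U$ be the $\C(q)$-algebra generated by the coefficients of
\[
x_i^\pm(z)=\sum_{n\in\Z}x^\pm_{i,n}z^{-nd_i},\qquad \phi_i^\pm(z)=\sum_{\pm n\ge0}\phi^\pm_{i,n}z^{-nd_i}\qquad(i\in\check I),
\]
with the following relations.
\begin{itemize}
\item[(R1)] The $\phi^\pm_{i,n}$ commute, and $k_i=\phi^+_{i,0}$ is inverse to $\phi^-_{i,0}$.
\item[(R2)] For $\nu=\pm$, we have $\phi_i^\nu(z)x_j^\pm(w)=\frac{G^\pm_{ij}(z,w)}{F^\pm_{ij}(z,w)}x_j^\pm(w)\phi_i^\nu(z)$, expanded in powers of $z^{-\nu1}$.
\item[(R3)] $[x^+_{i,m},x^-_{j,n}]=\delta_{ij}(\phi^+_{i,m+n}-\phi^-_{i,m+n})/(q_i-q_i^{-1})$.
\item[(R4)] $F^\pm_{ij}(z,w)x_i^\pm(z)x_j^\pm(w)=G^\pm_{ij}(z,w)x_j^\pm(w)x_i^\pm(z)$.
\item[(R5)] If $s_i=2$, the symmetrization of $p_i^\pm(z_1,z_2,z_3)x_i^\pm(z_1)x_i^\pm(z_2)x_i^\pm(z_3)$ is zero.
\item[(R6)] If $i\neq j$ and $\Gamma_{ij}\ne\emptyset$, the symmetrization in $z_1,z_2$ of
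\[
p^\pm_{ij}(z_1,z_2)\big(\bar F_1\bar F_2\,yx_1x_2-(q^{d_{ij}}+q^{-d_{ij}})\bar G_1\bar F_2\,x_1yx_2+\bar G_1\bar G_2\,x_1x_2y\big)
\]
is zero. Here $x_a=x_i^\pm(z_a)$, $y=x_j^\pm(w)$, $\bar F_a=\bar F^\pm_{ij}(z_a,w)$ and $\bar G_a=\bar G^\pm_{ij}(z_a,w)$.
\end{itemize}
\end{de}

All modules are graded by $\Z^{\check I}$, with $x_{i,n}^\pm$ of degree $\mp e_i$, and all submodules are graded.

\begin{rem}\label{rem:compare}
These are the relations (Q0)--(Q10) of \cite[Definition 3.2]{CJKT2} at $c=0$. We have used (Q0) to keep one current for each orbit, and we have rescaled $x_i^+$. The grading replaces the Cartan subalgebra, and the derivation $d$ is omitted. When $N=2N_0$, the parameter and the variable of \cite{CJKT2} are our $q^2$ and $z^2$.
\end{rem}

\section{Quiver varieties with automorphisms}\label{sec:geo}
In this section, we introduce the varieties, their twining $K$-theory and the Hecke correspondences.

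\subsection{Fixed loci}
We first recall some notions from \cite{N98,N01}. For $h=(i,j)$ with $i\sim j$, put $\bar h=(j,i)$. Choose signs $o(h)=-o(\bar h)$, which we take $\mu$-invariant if $\mu$ is admissible. For $I$-graded spaces $V,W$, consider triples $(B,\bi,\bj)$ of maps
\[
B_h:V_j\to V_i,\qquad \bi_i:W_i\to V_i,\qquad \bj_i:V_i\to W_i.
\]
Put $E_i=W_i\oplus\bigoplus_{j\sim i}V_j$. Let $\sigma_i:V_i\to E_i$ have components $\bj_i$ and $B_{\bar h}$, and let $\tau_i:E_i\to V_i$ have components $\bi_i$ and $o(h)B_h$. A triple is \emph{stable} if $\ker\bj$ contains no nonzero $B$-stable graded subspace.

The quiver variety $\M=\M(W)$ parametrizes stable triples with $\tau\sigma=0$ up to isomorphism, for all $V$. Its components are smooth. There is a projective morphism $\pi$ to the affine quiver variety $\M_0$. The fibre $\fL=\fL(W)=\pi^{-1}(0)$ consists of the points with $\bi=0$ and $B$ nilpotent. We call $V/\im\tau$ the \emph{top} of a point.

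The group $G_W=\prod_iGL(W_i)$ acts on $\M$, and $\C^\times$ acts by scaling all the maps. We denote the identity character of $\C^\times$ by $q$. The tautological bundles $V_i$ are equivariant. Scalars in $G_W$ act trivially on $\M$ and by the same scalar on $V$. We have equivariant complexes $q^{-1}V_i\to E_i\to qV_i$, in which $\sigma_i$ is injective by stability. Set
\[
\CC_i=E_i-(q+q^{-1})V_i.
\]

Let $\Gamma$ be the cyclic group of order $N$ generated by $\mu$. Fix $i_1,\dots,i_n\in\check I$. Let $W$ have a basis $e_{a,k}$, where $1\le a\le n$ and $k\in\Z_N$, with $e_{a,k}$ of degree $\mu^k(i_a)$. Define
\[
\mu\,e_{a,k}=e_{a,k+1},\qquad \theta\,e_{a,k}=\xi^ke_{a,k},\qquad y\,e_{a,k}=y_ae_{a,k}\quad(y\in T=(\C^\times)^n).
\]
Then $\theta\in G_W$ and \eqref{eq:intro} holds. A graded $\Gamma$-module with such a basis is called \emph{free of rank} $\sum_ae_{i_a}\in\N^{\check I}$.

Put $c_h=o(\mu h)$ if $o(h)=1$, and $c_h=1$ otherwise. Let $\mu$ act on $\M$ by moving $V_i$ to degree $\mu(i)$, putting $c_hB_h$ on the arrow $\mu h$, and replacing $\bi,\bj$ by $\bi\mu^{-1},\mu\bj$. This preserves the equation $\tau\sigma=0$, since $c_hc_{\bar h}=o(h)o(\mu h)$. By the choice of $N$, it defines an action of $\Gamma$ on $\M$ and on the bundle $V$. The element $\theta$ commutes with $\mu$ on $\M$, and it satisfies \eqref{eq:intro} on $V$.

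\begin{de}
For $v\in\N^{\check I}$, let $X(v)$ be the open and closed subset of $\M^\Gamma$ on which $V$ is free of rank $v$. Set $X=\bigsqcup_vX(v)$ and $\Lambda=X\cap\fL$. Set also
\[
S=\langle\theta\rangle\times T\times\C^\times,\qquad \Sigma=\theta T\times\C^\times\subset S.
\]
\end{de}

The varieties $X(v)$ are smooth and $S$-stable. We write elements of $\Sigma$ as $g=(\theta y,\ep)$, and call $g$ \emph{generic} if it generates a Zariski dense subgroup of $S$. Generic elements are dense in $\Sigma$.

On $\M^g$ we have eigenbundles $V_i(c)$ for $c\in\C^\times$, and $B,\bi,\bj$ multiply eigenvalues by $\ep^{-1}$. On $\M^\Gamma\cap\M^g$, the element $\mu$ maps $V_i(c)$ onto $V_{\mu(i)}(\xi c)$. So every graded subquotient of $V$ which is stable under $\Gamma$ and $g$ is free. In particular, $X^g=\M^\Gamma\cap\M^g$.

\begin{lem}\label{lem:domain}
Assume that $\ep^\Z\cap\xi^\Z=\{1\}$. Choose an $\ep^\Z$-stable set $D$ of representatives for $\C^\times/\xi^\Z$, and put $W_D=\bigoplus_{c\in D}W(c)$. Then $X^g\cong\M(W_D)^g$ and $\Lambda^g\cong\fL(W_D)^g$.
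\end{lem}
\begin{proof}
The subspace $V_D=\bigoplus_{c\in D}V(c)$ carries a stable triple framed by $W_D$. The original triple is the direct sum of its $N$ translates under $\Gamma$. Conversely, this direct sum is a point of $X^g$ for any point of $\M(W_D)^g$.
\end{proof}

\subsection{Twining $K$-theory}
Let $R=\C[\Sigma]=\A[y_1^{\pm1},\dots,y_n^{\pm1}]$. It is a direct factor of the representation ring $R(S)$.

\begin{de}
The \emph{twining $K$-group} of an $S$-variety $Z$ is $\K(Z)=K^S(Z)\otimes_{R(S)}R$. For $X$ and $\Lambda$, we take the direct sum over $v$.
\end{de}

Let $E$ be an equivariant virtual bundle on a smooth $S$-variety $Z$, and let $g\in\Sigma$. The \emph{roots} of $E$ are the expressions $u=ce^x$, where $x$ is a Chern root of the eigenbundle $E(c)$ on $Z^g$. Sums and products over $u\in E$ take multiplicities into account. Set
\[
\ch_gE=\sum_{u\in E}u,\qquad \td_gE=\prod_{c\ne1}\frac1{1-u^{-1}}\prod_{c=1}\frac{x}{1-e^{-x}}.
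\]
The map $\ch_g$ commutes with pull-back. For a proper equivariant map $f$ of smooth varieties with relative tangent class $T_f$, the Lefschetz-Riemann-Roch formula reads
\begin{equation}\label{eq:LRR}
\ch_g(f_*\alpha)=f_*(\ch_g\alpha\cdot\td_gT_f).
\end{equation}
The same holds with supports \cite[\S5.11]{CG}. Thus we have a map $\ch_g:\K(\Lambda)\to H_*(\Lambda^g)$, where $H_*(\Lambda^g)$ is the cohomology of $X^g$ with supports in $\Lambda^g$.

\begin{prop}\label{prop:free}
Let $Z$ be $X(v)$ or $\Lambda(v)$. Then $\K(Z)$ is a free $R$-module of rank $\dim H_*(X(v)^S)$. For every $g\in\Sigma$, the space $H_*(Z^g)$ is spanned by algebraic cycles, and $\ch_g$ identifies it with the fibre of $\K(Z)$ at $g$.
\end{prop}
\begin{proof}
The variety $X(v)^S$ is smooth and projective. By Lemma \ref{lem:domain} for generic $g$, it is a torus fixed locus in an ordinary quiver variety. Hence the Chern character maps its $K$-theory isomorphically onto its cohomology \cite[\S7.4]{N01}. Let $m$ be the common dimension.

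Choose a generic cocharacter of $T\times\C^\times$ for which $B,\bi,\bj$ have only positive weights. It contracts $\M_0$ to $0$. So $X(v)$ is the union of the attracting sets of the fixed locus, and $\Lambda(v)$ is the union of the repelling sets. By the Bia\l ynicki-Birula theorem, $Z$ has a filtration by closed $S$-stable subsets whose layers are affine bundles over open and closed pieces $F$ of $X(v)^{T\times\C^\times}$. Over an $S$-stable affine open subset of $F$, such a bundle is an equivariant vector bundle.

By the localization theorem \cite{Th}, we have $\K(F)=K(F^\theta)\otimes R$, and the $F^\theta$ partition $X(v)^S$. Hence $\K(Z)$ is generated by $m$ elements. By localization again, its generic rank is $m$. Therefore it is free.

In the same way, $Z^g$ is filtered by affine bundles over the $F^\theta$. So $H_*(Z^g)$ has dimension $m$ and is spanned by $S$-stable algebraic cycles. For an irreducible such cycle $C$, the class $\ch_g\mathcal O_C$ is a nonzero multiple of $[C]$ plus terms of lower dimension. Thus $\ch_g$ is onto, and we conclude by comparing dimensions.
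\end{proof}

Consequently, an identity between $R$-linear operators on $\K(X)$ or $\K(\Lambda)$ can be checked on $H_*(X^g)=H_*(\Lambda^g)$ for generic $g$.

\subsection{Hecke correspondences}
Let $\fP$ be the variety of points of $\M$ together with a graded subspace $V'\subset V$ containing $\im\tau$. Put $Q=V/V'$. Let $p,p':\fP\to\M$ be the maps which forget $V'$ and which restrict the triple to $V'$. Primes refer to objects attached to $V'$.

\begin{lem}\label{lem:hecke}
The variety $\fP$ is smooth, and
\begin{equation}\label{eq:tangent}
T_p=-q\Hom_I(\CC,Q)-\End_I(Q),\qquad T_{p'}=q\Hom_I(Q,\CC')-\End_I(Q).
\end{equation}
Moreover, $\fP$ is the zero scheme of a transversal section in each of the following two Grassmann bundles over $\M$:
\begin{enumerate}
\item via $p$, the bundle of quotients $Q$ of $V$, with the section of $q\Hom_I(E/\im\sigma,Q)$ given by $\tau$;
\item via $p'$, the bundle of subspaces $Q$ of $q(E'/\im\sigma')$, with the section of $q^2\Hom_I(Q,V')$ given by $\tau'$.
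\end{enumerate}
\end{lem}
\begin{proof}
On the linear space of triples with $\im\tau\subset V'$, the map $\tau\sigma$ takes values in $\Hom_I(V,V')$. Suppose that $\beta\in\Hom_I(V',V)$ is orthogonal, for the trace pairing, to the image of its differential at a stable triple. Then $\bj\beta=0$ and $B\beta=\beta B$ on $V'$. So $\im\beta=0$ by stability, and the differential is onto. Dividing by the stabilizer of $V'$, we see that $\fP$ is smooth and
\[
T\fP=q\Hom_I(E,V')+q\Hom_I(V,W)-(1+q^2)\Hom_I(V,V')-\End_I(Q).
\]
For $Q=0$ this is $T\M$. Subtraction gives \eqref{eq:tangent}.

The description (1) is the definition of $\fP$. For (2), note that $\sigma$ embeds $V$ in $E'$, with $\im\sigma'\subset\sigma(V)\subset\ker\tau'$. Conversely, any such subspace of $E'$ defines a stable extension of $V'$. In both cases the codimension equals the rank of the bundle, by \eqref{eq:tangent}.
\end{proof}

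For $i\in\check I$ and $r\ge1$, let $\CP_i^r$ be the part of $\fP^\Gamma$ over $X$ on which $Q$ is free of rank $re_i$. It is smooth. It has projective maps $p:\CP_i^r\to X(v)$ and $p':\CP_i^r\to X(v-re_i)$, and $p^{-1}(\Lambda)=p'^{-1}(\Lambda)$. Lemma \ref{lem:hecke} remains valid for it, with all bundles replaced by their $\Gamma$-invariant parts. On $\CP_i^1$ we set $\lambda=(-1)^{d_i-1}\det Q_i$.

For a rational function $f$ with values in a finite-dimensional algebra, we write
\[
\oint f(z)=\sum_{c\in\C^\times}\Res_{z=c}f(z)\frac{dz}z.
\]
This is the constant term of $f$ at $\infty$ minus its constant term at $0$. In formulas involving roots, $q$ is evaluated at $\ep$.

\begin{lem}\label{lem:res}
On $\CP_i^1$, for all $g\in\Sigma$ and $m\in\Z$, we have
\[
\ch_gp_*\lambda^m=\oint z^{md_i}\prod_{u\in\CC_i}\Big(1-\frac u{qz}\Big),\qquad
\ch_gp'_*\lambda^m=-\oint z^{md_i}\prod_{u\in\CC'_i}\Big(1-\frac z{qu}\Big)^{-1}.
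\]
\end{lem}
\begin{proof}
The fixed locus $(\CP_i^1)^g$ is a disjoint union of pieces indexed by $c\in\C^\times$ modulo the $d_i$-th roots of unity. On such a piece, $Q_i(c)$ is a line bundle and $Q=\bigoplus_k\mu^kQ_i(c)$. Let $z=ce^h$ be its root. Then $\ch_g\lambda=z^{d_i}$. A $\Gamma$-invariant map to or from $Q$ is determined by its component at $Q_i(c)$. So \eqref{eq:tangent} gives
\[
T_p=-qz\,\CC_i^*-\sum_{\omega^{d_i}=1}\omega,\qquad T_{p'}=qz^{-1}\CC'_i-\sum_{\omega^{d_i}=1}\omega.
\]
Since $\prod_{\omega\ne1}(1-\omega^{-1})=d_i$, we get
\[
\td_gT_p=d_i\prod_{u\in\CC_i}\Big(1-\frac u{qz}\Big)\prod_x(h-x)^{-1},
\]
where $x$ runs over the Chern roots of $\CC_i(\ep c)$. By Lemma \ref{lem:hecke}(1), the piece is cut out transversally in the projective bundle of $V_i(c)$. The projective bundle formula gives
\[
p_*f(h)=\Res_{h=0}f(h)\prod_x(h-x)\,dh.
\]
So by \eqref{eq:LRR} the piece contributes $d_i$ times the residue at $z=c$. The roots of $\CC_i$ are stable under multiplication by $d_i$-th roots of unity, so this is the sum of the residues at the points $\omega c$.

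For $p'$, we use Lemma \ref{lem:hecke}(2) in the same way. There the push-forward is $-\Res_{h=0}f(h)\prod_x(x-h)^{-1}dh$, where $x$ runs over the Chern roots of $\CC'_i(\ep^{-1}c)$.
\end{proof}

\section{Geometric realization}\label{sec:act}
In this section, we construct the action of $\U$ on twining $K$-theory.

\subsection{The action of $\U$}
For $i,j\in\check I$, let
\[
C_{ij}=\prod_{k\in\Z_N}(-\xi^k)^{-a_{i\mu^k(j)}}.
\]
This is the commutator function known from twisted vertex operators. We have $C_{ij}C_{ji}=1$. We also have $C_{ii}=1$, because the product of $-\omega$ over the solutions of $\omega^{d_i}=\pm1$ is $\mp1$.

Put $\eta_{ij}=C_{ij}$ if $i<j$, and $\eta_{ij}=1$ otherwise. Set
\[
\eta_i(v)=\prod_j\eta_{ij}^{v_j},\qquad \kappa_i=-q_i^{-1}(1+q_i^{-1})^{1-s_i}.
\]
Let $\rho_i(v)$ be the rank of $\CC_i$ on $X(v)$. It is divisible by $d_i$, and $\rho_i(v+e_j)=\rho_i(v)-b_{ij}$. Put
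\[
\Psi_i^+(z)=\sum_m(-z)^{-m}{\textstyle\bigwedge^m}\CC_i,\qquad \Psi_i^-(z)=\sum_m(-z)^{m}{\textstyle\bigwedge^m}\CC_i^*.
\]
Using the correspondence $\CP_i^1$ between $X(v-e_i)$ and $X(v)$, we define
\begin{equation}\label{eq:ops}
\begin{aligned}
x^-_{i,m}\alpha&=\eta_i(v)\,(\det\CC_i)^{-1}\,p_*(\lambda^mp'^*\alpha),\\
x^+_{i,m}\alpha&=\kappa_i(-1)^{\rho_i(v)}\eta_i(v)^{-1}\,p'_*(\lambda^{m+\rho_i(v)/d_i}p^*\alpha),\\
\phi_i^\pm(z)\alpha&=q^{\pm\rho_i(v)}\,\Psi_i^\pm(qz)\Psi_i^\pm(q^{-1}z)^{-1}\alpha\qquad\text{on }X(v).
\end{aligned}
\end{equation}

The main result of this paper is the following.

\begin{thm}\label{thm:main}
The operators \eqref{eq:ops} define $R$-linear actions of $\U$ on $\K(X)\otimes_\A\C(q)$ and on $\K(\Lambda)\otimes_\A\C(q)$.
\end{thm}

Before the proof, we note a consequence for the $\hbar$-adic algebras.

\begin{coro}
With $q=e^{\hbar N_0/N}$, the space $\K(\Lambda)\widehat\otimes_\A\C[[\hbar]]$ is a topologically free module over the algebra $\U_\hbar(\hat\g_\mu)$ of \cite{CJKT2}, with $c=0$.
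\end{coro}
\begin{proof}
The constants $\kappa_i$, and the rescaling factors of Remark \ref{rem:compare}, are units of $\C[[\hbar]]$. The operator $\log\phi_i^\pm(z)$ is divisible by $\hbar$, so the Cartan modes are defined. Let the $\mu$-fixed Cartan subalgebra act in degree $v$ by $\sum_a\varpi_{i_a}-\sum_iv_i\alpha_i$, where the $\varpi_i$ are fundamental weights.

The scalars in $T$ act trivially on $X$, so their weight defines a grading. In this grading $x^\pm_{i,m}$ has degree $md_i\pm\rho_i(v)$. Since $b_{ij}=b_{ji}$, there is a function $\varphi$ with $\varphi(v)-\varphi(v-e_i)=\rho_i(v)$. Let $d$ act as $N_0/N$ times the sum of the weight and $\varphi(v)$.
\end{proof}

\begin{rem}
For admissible $\mu$, the varieties $X(v)$ are quiver varieties for the split-quotient quiver \cite{HL}. Its vertices are the pairs consisting of $i\in\check I$ and a character of the stabilizer of $i$, and $\theta$ permutes the characters cyclically. For example, the algebra of type $A_{2n-1}^{(2)}$ acts through varieties of type $D_{n+1}$ with their involution. This agrees with the appearance of the twisted Langlands dual algebra in the folded integrable models of \cite{FHR}. We do not use this description.
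\end{rem}

\subsection{Technical lemmas}
\begin{lem}\label{lem:same}
Let $g\in\Sigma$, with $\ep$ not a root of unity. Identify $H_*(\Lambda^g)$ with $H_*(\fL(W_D)^g)$. Then a subspace is stable under the operators \eqref{eq:ops} if and only if it is a submodule for Nakajima's action of the untwisted quantum loop algebra.
\end{lem}
\begin{proof}
We show that stability is equivalent to stability under
\begin{itemize}
\item[(a)] the components $\ch_kV_j(c)$ of the Chern characters, for $j\in I$, $c\in D$ and $k\geq0$;
\item[(b)] the maps $p_*p'^*$ and $p'_*p^*$ attached to the pieces of $(\CP_i^1)^g$.
\end{itemize}

The coefficients of $\log\phi_i^\pm(z)$ are nonzero multiples of the power sums of the roots of $\CC_i$. The power sums for $i\notin\check I$ are proportional to these. The $m$-th power sums of the $\CC_i$ are obtained from those of the $V_j$, up to adding scalars, by applying minus the Cartan matrix with its diagonal entries replaced by $\ep^m+\ep^{-m}$. This matrix is invertible for all but finitely many $m$. So a stable subspace is preserved by
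\[
\sum_{c,k}c^mm^k\ch_kV_j(c)\qquad(m\gg0).
\]
The functions $m\mapsto c^mm^k$ are linearly independent, so the subspace is preserved by (a). Taking $k=0$, it is also preserved by the projections which fix the ranks of all the $V_j(c)$.

Between two such rank vectors, \eqref{eq:LRR} shows that $x^\pm_{i,m}$ is a map (b) with an invertible class inserted. This class is a polynomial in the pull-backs of (a) under $p$ and $p'$, and so is its inverse. This proves the equivalence.

Under Lemma \ref{lem:domain}, the pieces in (b) are exactly the fixed loci of Nakajima's Hecke correspondences. His generators are given by tautological line bundles on these correspondences, and his Cartan currents are also built from the exterior powers of the $\CC_i$ \cite[\S9]{N01}. So the same criterion describes his submodules.
\end{proof}

A \emph{tautological polynomial} is a polynomial $f(V)$ in $(\det V_j)^{\pm1}$ and in the power sums, of positive and negative degree, of the roots of the $V_j$.

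\begin{lem}\label{lem:generic}
Let $g$ be generic. Then $H_*(X^g)$ has no proper nonzero subspace stable under \eqref{eq:ops}, and each $H_*(X(v)^g)$ is spanned by tautological polynomials.
\end{lem}
\begin{proof}
Nakajima's standard module is generated by its line of degree $0$ \cite[Proposition 13.3.1]{N01}. So a proper stable subspace has zero component in degree $0$. The operators (a) and (b) are closed under transposition for the Poincar\'e pairing on the projective varieties $X(v)^g$. Hence the orthogonal complement of a proper stable subspace is stable and contains the line of degree $0$. It is therefore the whole space.

By Lemma \ref{lem:res}, the span of the tautological polynomials is stable. It is nonzero, so the second assertion follows.
\end{proof}

We shall deduce the Serre relations from their compatibility with (R3), as in \cite[\S4]{CJKT2}. Both (R5) and (R6) have the form
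\[
\mathsf S=\sum_{\sigma\in S_3}c_\sigma\,x^\pm_{j_{\sigma(1)}}(z_{\sigma(1)})x^\pm_{j_{\sigma(2)}}(z_{\sigma(2)})x^\pm_{j_{\sigma(3)}}(z_{\sigma(3)}),
\]
with polynomial coefficients $c_\sigma$. Write $F_{ab}=F^\pm_{j_aj_b}(z_a,z_b)$ and $G_{ab}=G^\pm_{j_aj_b}(z_a,z_b)$. Choose nonzero rational functions $\gamma_{ab}$ with $\gamma_{ab}/\gamma_{ba}=G_{ab}/F_{ab}$. The \emph{symbol} of $\mathsf S$ is
\[
\sum_\sigma c_\sigma\prod_{a<b}\gamma_{\sigma(a)\sigma(b)}.
\]
Its vanishing does not depend on the choice of the $\gamma_{ab}$.

\begin{lem}\label{lem:serre}
Let $q$ be a complex number which is not a root of unity. Then {\rm(R1)--(R4)} imply that the left sides of {\rm(R5)} and {\rm(R6)} commute with all $x^\mp_{k,m}$.
\end{lem}
\begin{proof}
We treat the upper sign. For the other one, replace $q$ by $q^{-1}$. We first show that the symbols vanish.

For (R5), put $t_a=z_a^{d_i}$ and $G(s,t)=(s+q_it)(q_i^2s-t)$. The coefficients of $s^2$ and $t^2$ in $G$ are $\alpha=q_i^2$ and $\beta=-q_i$. We can take $\gamma_{ab}=G(t_a,t_b)/(t_a-t_b)$. The symbol is then proportional to the antisymmetrization $\Theta$ of
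\[
(p_1t_1+p_2t_2+p_3t_3)\prod_{a<b}G(t_a,t_b),\qquad (p_1,p_2,p_3)=(1,-q_i-q_i^2,q_i^3).
\]
At $t_3=0$, the polynomial $\Theta$ becomes the antisymmetrization of $t_1^2t_2^2G(t_1,t_2)(\ell_1t_1+\ell_2t_2)$, where
\[
\ell_1=(\alpha^2-\alpha\beta)p_1+\beta^2p_2=0,\qquad \ell_2=\alpha^2p_2+(\beta^2-\alpha\beta)p_3=0.
\]
Since $\Theta$ has degree $7$, it is a constant multiple of $t_1t_2t_3(t_1+t_2+t_3)\prod_{a<b}(t_a-t_b)$. At the point $(1,q_i^2,-q_i)$ we have $G(t_1,t_2)=G(t_2,t_3)=G(t_3,t_1)=0$, so every term of $\Theta$ vanishes there. Hence $\Theta=0$.

For (R6), put $t=q^{d_{ij}}$, $t_a=z_a^{d_{ij}}$ and $u=(\xi^kw)^{d_{ij}}$, where $k\in\Gamma_{ij}$. Then
\[
f_a:=F^+_{ij}(z_a,w)\bar F_a=t_a-t^{-1}u,\qquad g_a:=G^+_{ij}(z_a,w)\bar G_a=t^{-1}t_a-u.
\]
Take $\gamma_{12}=(z_1^{d_i}-z_2^{d_i})/F^+_{ii}(z_1,z_2)$. With $z_3=w$, take $\gamma_{a3}=1/F^+_{ij}(z_a,w)$ and $\gamma_{3a}=1/G^+_{ij}(z_a,w)$. The product $p^+_{ij}\gamma_{12}$ is $t^2t_1-t_2$ times an antisymmetric function. So the symbol is proportional to the antisymmetrization of
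\[
(t^2t_1-t_2)\big(f_1f_2-(t+t^{-1})g_1f_2+g_1g_2\big)=(t-t^{-1})u\,(t^2t_1-t_2)(t_2-t^{-2}t_1).
\]
This expression is symmetric, so the symbol vanishes.

By (R3), the commutator $[\mathsf S,x^-_{k,m}]$ is a combination of the series obtained from $\mathsf S$ by replacing $x^+_{j_a}(z_a)$ with $\phi^\pm_{j_a}(z_a)$. Let $b,c$ be the other two indices. Moving $\phi^\pm_{j_a}(z_a)$ to the right by (R2), we obtain
\[
\big(A\,x^+_{j_b}(z_b)x^+_{j_c}(z_c)+A'\,x^+_{j_c}(z_c)x^+_{j_b}(z_b)\big)\phi^\pm_{j_a}(z_a).
\]
Here $A$ and $A'$ lie in $\C[z_1,z_2,z_3,F_{ab}^{-1},F_{ac}^{-1}]$ and are expanded in $z_a^{\mp1}$. The vanishing of the symbol says that $AG_{bc}+A'F_{bc}=0$. The polynomials $F_{bc}$ and $G_{bc}$ are coprime, so $(A,A')$ is a multiple of $(F_{bc},-G_{bc})$ in this ring. Hence the series vanishes by (R4).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:free}, it is enough to check the relations on $H_*(X^g)$ for generic $g$. By Lemma \ref{lem:generic}, we may apply them to tautological polynomials. The current $\phi_i^\pm(z)$ acts by the expansion at $z^{\mp1}=0$ of
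\[
\phi_i(z,V)=\prod_{u\in\CC_i}\frac{qz-u}{z-qu}.
\]
This is a function of $z^{d_i}$, and (R1) is clear.

Let $Q_{j,w}$ be the collection which has one root $\xi^kw$ at the vertex $\mu^k(j)$ for each $k\in\Z_N$. Adding $Q_{j,w}$ to $V$ changes $\CC_i$ by $-\sum_k[a_{i\mu^k(j)}]_q\,\xi^kw$. It therefore multiplies $\phi_i(z,V)$ by $G^-_{ij}/F^-_{ij}=F^+_{ij}/G^+_{ij}$. Together with the projection formula, this gives (R2).

Set
\[
A_i^-(z,V)=\eta_i(v)\prod_{u\in\CC_i}\frac{qz-u}{qzu},\qquad A_i^+(z,V)=\eta_i(v)^{-1}\prod_{u\in\CC_i}\frac{qzu}{z-qu}.
\]
Then $A_i^-A_i^+=\phi_i$. Lemma \ref{lem:res} gives
\begin{equation}\label{eq:taut}
\begin{aligned}
(x^-_{i,m}f)(V)&=\oint z^{md_i}A_i^-(z,V)f(V-Q_{i,z}),\\
(x^+_{i,m}f)(V)&=-\kappa_i\oint z^{md_i-b_{ii}}A_i^+(z,V)f(V+Q_{i,z}).
\end{aligned}
\end{equation}
As differences of constant terms, the right sides are tautological polynomials which make sense for virtual $V$. So these formulas can be iterated.

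Define
\[
\zeta_{ij}(z,w)=\eta_{ij}\prod_{a_{i\mu^k(j)}=-1}\frac{qz-\xi^kw}{qz\xi^kw}\ \prod_{a_{i\mu^k(j)}=2}\frac{(qz\xi^kw)^2}{(z-\xi^kw)(q^2z-\xi^kw)},
\]
where the products run over $k\in\Z_N$. We claim that
\begin{equation}\label{eq:zeta}
\frac{A_i^-(z,V+Q_{j,w})}{A_i^-(z,V)}=\zeta_{ij}(z,w)=\frac{A_j^+(w,V-Q_{i,z})}{A_j^+(w,V)}.
\end{equation}
The first equality is immediate. In the last ratio, the factor coming from the root $\xi^{-k}z$ is $(-\xi^k)^{-a_{i\mu^k(j)}}$ times the $k$-th factor of $\zeta_{ij}$. So the second equality follows from $\eta_{ji}C_{ij}=\eta_{ij}$.

We now prove (R4). By \eqref{eq:zeta} and $A_i^-A_i^+=\phi_i$, we have
\[
\zeta_{ij}(z,w)/\zeta_{ji}(w,z)=G^-_{ij}/F^-_{ij}.
\]
The iterated integrals for $x_i^-(z)x_j^-(w)$ and $x_j^-(w)x_i^-(z)$ have the same integrand, apart from the respective factors $\zeta_{ji}(w,z)^{-1}$ and $\zeta_{ij}(z,w)^{-1}$. After multiplication by $F^-_{ij}$ and $G^-_{ij}$, these two factors become one and the same Laurent polynomial. No remaining pole involves both variables, so the order of integration is irrelevant. The case of $x^+$ is the same, with the two factors interchanged.

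We turn to (R3). By \eqref{eq:taut} and \eqref{eq:zeta},
\[
[x^+_{j,m},x^-_{i,l}]f=\kappa_j\Big(\oint_z\oint_w-\oint_w\oint_z\Big)K(z,w),
\]
where the inner integral is taken first and
\[
K(z,w)=z^{ld_i}w^{md_j-b_{jj}}A_i^-(z,V)A_j^+(w,V)\,\zeta_{ij}(z,w)\,f(V-Q_{i,z}+Q_{j,w}).
\]
Regard each $\oint$ as the integral over the boundary of a large annulus. The two terms differ in which annulus is larger. So their difference is $\oint_z$ of the sum of the residues of $K\,dw/w$ at the poles of $\zeta_{ij}$. If $i\neq j$, there are no such poles.

For $i=j$, put $s=z^{d_i}$ and $t=w^{d_i}$. Then
\[
\zeta_{ii}=\frac{q_i^2s^2t^2}{(s-t)(q_i^2s-t)}\Big(\frac{q_is+t}{q_ist}\Big)^{s_i-1}.
\]
The product $A_i^-(z,V)A_i^+(q^2z,V)$ is constant. So the residue at $t=q_i^2s$ is a Laurent polynomial in $z$, and $\oint_z$ kills it. At $t=s$ we have
\[
\Res_{t=s}\zeta_{ii}\frac{dt}t=\frac{z^{b_{ii}}}{\kappa_i(q_i-q_i^{-1})}.
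\]
Therefore
\[
[x^+_{i,m},x^-_{i,l}]f=\frac1{q_i-q_i^{-1}}\oint z^{(m+l)d_i}\phi_i(z,V)f,
\]
which is (R3).

It remains to prove (R5) and (R6). By Lemma \ref{lem:generic} and (R1)--(R3), the module is spanned by monomials in the $x^-_{k,m}$ applied to the vector of degree $0$. Moreover, a vector of nonzero degree killed by all $x^+_{k,m}$ is zero, since it generates a proper submodule. A Serre element in the $x^+$ kills the vector of degree $0$. By Lemma \ref{lem:serre} it commutes with the $x^-_{k,m}$, so it vanishes. A Serre element in the $x^-$ commutes with the $x^+_{k,m}$. By induction on the degree, its values are killed by all $x^+_{k,m}$, so it vanishes as well. This proves Theorem \ref{thm:main}.\qed

\section{Specialization and standard modules}\label{sec:spec}
In this section, we pass to complex values of $q$ and state our results on simple modules.

\subsection{Divided powers}
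In this subsection $\mu$ is admissible. Define series $\Psi_i^\pm(z)$ in $z^{\mp d_i}$, with coefficients in $\U$ and constant term $1$, by
\[
\phi_i^\pm(z)=k_i^{\pm1}\Psi_i^\pm(qz)/\Psi_i^\pm(q^{-1}z).
\]
They act by the classes of the same name. Let $\U_\A^\pm$ be the $\A$-algebra generated by the divided powers $(x^\pm_{i,m})^r/[r]_{q_i}!$. Let $\U_\A^0$ be generated by the $k_i^{\pm1}$, the $q_i$-binomial coefficients in $k_i$, and the coefficients of the $\Psi_i^\pm(z)$. The \emph{divided power form} $\U_\A$ is generated by these three algebras, as in \cite{CP97,N01}.

For integers $m_1,\dots,m_r$, set
\begin{equation}\label{eq:HL}
\mathsf R_m=\sum_{\sigma\in S_r}\sigma\Big(t_1^{m_1}\cdots t_r^{m_r}\prod_{k<l}\frac{t_k-q_i^{-2}t_l}{t_k-t_l}\Big).
\end{equation}
Suppose that $m_1\ge\dots\ge m_r$, and let $r_1,r_2,\dots$ be the multiplicities of the entries. Up to a power of $q$, the quotient $\mathsf R_m/\prod_b[r_b]_{q_i}!$ is a Hall-Littlewood polynomial. These quotients form a basis of the ring $\mathbf S_r=\A[t_1^{\pm1},\dots,t_r^{\pm1}]^{S_r}$ \cite[III.1--2]{Mac}.

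For $\psi\in\mathbf S_r$, define a class $\psi(Q)$ on $\CP_i^r$ by substituting $(-1)^{k(d_i-1)}\bigwedge^{kd_i}Q_i$ for the $k$-th elementary symmetric polynomial. Set
\[
\mathsf F_i^r(\psi)=p_*\big(\psi(Q)\,p'^*(\cdot)\big),\qquad \mathsf E_i^r(\psi)=p'_*\big(\psi(Q)\,p^*(\cdot)\big).
\]

\begin{prop}\label{prop:div}
Fix $v$. Between the degrees $v-re_i$ and $v$, the $\A$-span of the products of divided powers of the $x^-_{i,m}$ is $(\det\CC_i)^{-r}\mathsf F_i^r(\mathbf S_r)$. The corresponding span for the $x^+_{i,m}$ is $\mathsf E_i^r(\mathbf S_r)$. In particular, $\U_\A$ preserves $\K(\Lambda)$.
\end{prop}
\begin{proof}
The orbit of $i$ contains no edge. So the $r$-fold fibre product of $\CP_i^1$ is the bundle over $\CP_i^r$ of $\Gamma$-stable flags $V'=V^0\subset\dots\subset V^r=V$ whose quotients $Q^k=V^k/V^{k-1}$ are free of rank $e_i$. This bundle is smooth, and the excess intersection formula applies \cite[\S5.4]{CG}. We have
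\[
\CC_i(V^k)=\CC_i(V)+(q+q^{-1})\sum_{l>k}Q_i^l.
\]
So by \eqref{eq:tangent} the excess bundle is $q^2\sum_{k<l}\Hom_I(Q^l,Q^k)^\Gamma$. The relative tangent bundle of the flag bundle is $\sum_{k<l}\Hom_I(Q^k,Q^l)^\Gamma$.

We may compute at a generic $g$. Let $t_k$ be the value of $\lambda$ on $Q^k$. By \eqref{eq:LRR}, the composite of $r$ correspondences with a monomial in the $t_k$ inserted is the correspondence $\CP_i^r$ with the following class inserted: the symmetrization of that monomial times
\[
\prod_{k<l}\frac{1-q_i^{-2}t_l/t_k}{1-t_k/t_l}=\pm\prod_{k<l}\frac{t_l}{t_k}\cdot\frac{t_k-q_i^{-2}t_l}{t_k-t_l}.
\]
For $x^-_{i,m_r}\cdots x^-_{i,m_1}$, the twists in \eqref{eq:ops} contribute $(\det\CC_i)^{-r}\prod_{k<l}t_l^{-2}$. For $x^+_{i,m_1}\cdots x^+_{i,m_r}$, they contribute $(t_1\cdots t_r)^{\rho_i(v)/d_i}\prod_{k<l}t_k^2$. In both cases the inserted class is $\mathsf R_m$ times a unit of $\mathbf S_r$ which does not depend on $m$.

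For every $m$, the polynomial $\mathsf R_m$ is divisible by the quantum factorials of the lengths of the constant blocks of $m$, as one sees by symmetrizing within the blocks first. The assertion now follows from the Hall-Littlewood basis.
\end{proof}

\begin{lem}\label{lem:tri}
We have $\U_\A=\U_\A^-\U_\A^0\U_\A^+$.
\end{lem}
\begin{proof}
The generators attached to one $i$ satisfy the relations of $U_{q_i}(L\mathfrak{sl}_2)$, for which this is \cite[Proposition 6.1]{CP97}. The elements $x_{i,m}^+$ and $x_{j,l}^-$ commute for $i\ne j$. So it suffices to show that $\U_\A^0$ can be moved across the algebra generated by the divided powers at a vertex $j$. This is clear for the $k_i^{\pm1}$ and their binomial coefficients.

Consider the algebra generated by the $x^+_{j,m}$ subject to (R4). It is spanned by the ordered monomials, and $x^+_{j,m_1}\cdots x^+_{j,m_r}\mapsto\mathsf R_m$ respects (R4). So its divided power form is $\bigoplus_r\mathbf S_r$. By (R2), the commutator with a coefficient of $\log\Psi_i^\pm(z)$ acts on $\mathbf S_r$ as an $\A$-multiple of multiplication by a power sum. It therefore preserves $\mathbf S_r$. The case of $x^-$ is the same.
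\end{proof}

\subsection{Standard modules}
From now on, let $g=(\theta y,\ep)\in\Sigma$, and assume that
\begin{equation}\label{eq:hyp}
\text{$\mu$ is admissible, or $\ep$ is not a root of unity.}
\end{equation}
If $\mu$ is admissible, let $\U_\ep$ be the specialization of $\U_\A$ at $q=\ep$. Otherwise, define $\U_\ep$ by putting $q=\ep$ in Definition \ref{de:U}.

Let $P=(P_i)_{i\in\check I}$, where $P_i(t)=\prod_b(1-c_{i,b}t)$ with $c_{i,b}\in\C^\times$. A \emph{highest weight module with Drinfeld polynomials $P$} is a module generated by a homogeneous vector with the following properties:
\begin{itemize}
\item it is killed by the $x^+_{i,m}$ and their divided powers;
\item it has weight $\deg P_i$ for $k_i$ and its binomial coefficients;
\item $\Psi_i^\pm(z)$ acts on it by $\prod_b\big(1-(c_{i,b}z^{-d_i})^{\pm1}\big)$.
\end{itemize}
By Lemma \ref{lem:tri}, or by (R1)--(R3) in the non-admissible case, there is at most one simple such module $L(P)$, up to a shift of the grading. In finite type, the rank one theory \cite{CP97,CP98,FM} shows that every finite-dimensional simple weight module is of this form.

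By Theorem \ref{thm:main} and Propositions \ref{prop:free} and \ref{prop:div}, the space
\[
M_g=H_*(\Lambda^g)
\]
is a $\U_\ep$-module. We call it the \emph{standard module}. Its decomposition according to the connected components of $X^g$ refines its decomposition into generalized eigenspaces of the $\Psi_i^\pm(z)$.

\begin{thm}\label{thm:std}
Assume \eqref{eq:hyp}, and put $P_i(t)=\prod_{a:\,i_a=i}(1-y_a^{d_i}t)$.
\begin{enumerate}
\item The module $M_g$ is an integrable highest weight module with Drinfeld polynomials $P$. Its graded dimension does not depend on $g$.
\item The simple module $L(P)$ is the quotient of $M_g$ by the radical of the intersection form of $X^g$.
\end{enumerate}
\end{thm}

Every tuple $P$ arises in this way. We use a tilde for the untwisted objects attached to $W_D$.

\begin{coro}\label{cor:fold}
Assume \eqref{eq:hyp}, and suppose that the order of $\ep$ is infinite or prime to $N$. Then there is a linear isomorphism $L(P)\cong\widetilde L(\widetilde P)$ under which
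\begin{equation}\label{eq:fold}
\Psi_i^\pm(z)=\prod_{k\in\Z_N}\widetilde\Psi^\pm_{\mu^k(i)}(\xi^kz).
\end{equation}
\end{coro}
\begin{proof}
Lemma \ref{lem:domain} identifies the two standard modules together with their intersection forms. On $X^g$, the roots of $\CC_i$ are the $\xi^{-k}u$ with $u\in\widetilde\CC_{\mu^k(i)}$, which gives \eqref{eq:fold}. Now apply Theorem \ref{thm:std}(2) to $\mu$ and to the identity.
\end{proof}

\subsection{The multiplicity formula}
Let $\g$ be of finite type. A point of $\M$ is \emph{regular} if its top is zero. Let $\mathbf O$ be the set of connected components of the regular locus of $X^g$. On $O\in\mathbf O$, the class $\CC_i$ is the vector bundle $\ker\tau_i/\im\sigma_i$. So we can define Drinfeld polynomials $P_O$ by
\[
P_{O,i}(z^{-d_i})=\prod_c(1-c/z),
\]
where $c$ runs over the eigenvalues of $g$ on a fibre of this bundle. Let $\IC_O$ be the intersection complex of $\overline{\pi(O)}$ with constant coefficients. Let $\iota_x$ denote the inclusion of a point $x$ into $\M_0$.

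\begin{thm}\label{thm:KL}
Let $\g$ be of finite type, and assume \eqref{eq:hyp}. Then
\[
[M_g]=\sum_{O\in\mathbf O}\dim H^*(\iota_0^!\IC_O)\,[L(P_O)]
\]
in the Grothendieck group of finite-dimensional $\U_\ep$-modules.
\end{thm}

The point $X(0)$ contributes $[L(P)]$, and all other terms have lower highest weight. So the formula determines the characters of the simple modules recursively from those of the standard modules.

\begin{example}\label{ex}
Let $\g$ be of type $A_3$ and let $\mu=(1\,3)$. Take $n=1$, $i_1=2$, $y=1$ and $\ep=\sqrt{-1}$. The module $M_g$ has dimension $6$. Its dominant weights are the highest weight and $0$, and the latter occurs twice, in degree $v=(1,1)$.

In this degree, take $V_2=V_2(\ep)\oplus V_2(-\ep)$, $V_1=V_1(-1)$ and $V_3=V_3(1)$. Up to the action of $\Gamma$, the only maps which can be nonzero are
\[
V_2(-\ep)\xrightarrow{B'}V_1(-1)\xrightarrow{B}V_2(\ep),\qquad V_2(-\ep)\xrightarrow{\bj}W(-1)\xrightarrow{\bi}V_2(\ep).
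\]
The equation is $BB'\pm\bi\bj=0$, and stability means that $B\ne0$ and $\bj\neq0$. So this component of $X^g$ is an affine line, and its regular locus is $\C^\times$. Exchanging the vertices $1$ and $3$ gives a second line, and the two lines account for the zero weight space.

Hence $[M_g]=[L(P)]+2[\mathbf 1]$, and $\dim L(P)=4$. The corresponding untwisted fundamental module is minuscule, so it has dimension $6$ for every $\ep$. Thus the condition on the order in Corollary \ref{cor:fold} cannot be dropped.
\end{example}

\section{Proofs of Theorems \ref{thm:std} and \ref{thm:KL}}\label{sec:proof}
This section is devoted to the two remaining proofs. Suppose first that $\mu$ is not admissible, so that $\ep$ is not a root of unity. Lemmas \ref{lem:domain} and \ref{lem:same} identify $M_g$ and its submodules with those for $\mu=\mathrm{id}$. The identification preserves the regular points and the fibres of $\pi$, and highest weights are converted by \eqref{eq:fold}. So both theorems reduce to the case $\mu=\mathrm{id}$. We therefore assume from now on that $\mu$ is admissible.

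\subsection{A generation lemma}
By \eqref{eq:LRR}, the operator $\mathsf F_i^r(\psi)$ acts on homology by convolution with the class $\ch_g\psi(Q)\td_gT_p$ on $(\CP_i^r)^g$. The same holds for $\mathsf E_i^r(\psi)$, with $T_{p'}$ in place of $T_p$. These convolutions also act on the homology of any fibre of $\pi$ in $X^g$.

For a variety $Z$, let $\bar H(Z)=\bigoplus_kW_{-k}H_k(Z)$ be the lowest weight part of its homology. It contains the algebraic cycles. If $Z'\subset Z$ is closed, the sequence
\begin{equation}\label{eq:exact}
\bar H(Z')\to\bar H(Z)\to\bar H(Z\setminus Z')\to0
\end{equation}
is exact, because $H_{k-1}(Z')$ has weights at least $1-k$.

\begin{lem}\label{lem:gen}
Let $Y$ be a fibre of $\pi$ in $X^g$, and put $Y(v)=Y\cap X(v)$. If every point of $Y(v)$ has a nonzero top, then
\[
\bar H(Y(v))=\sum_{i,r,\psi}\mathsf F_i^r(\psi)\,\bar H(Y(v-re_i)).
\]
\end{lem}
\begin{proof}
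The top of a point of $X^g$ is a free $\Gamma$-module. Let $Y_{i,r}\subset Y(v)$ be the closed subset on which the $i$-th entry of its rank is at least $r$. The sets $Y_{i,1}$ cover $Y(v)$. The operator $\mathsf F_i^r(\psi)$ takes values in $\bar H(Y_{i,r})$. By \eqref{eq:exact} and descending induction on $r$, it suffices to show that these values span $\bar H(Y_{i,r}\setminus Y_{i,r+1})$.

Let $X^\circ\subset X(v-re_i)^g$ be the open set on which the top vanishes at $i$. The orbit of $i$ contains no edge, so $E_i=E_i'$ and $\im\tau_i=\im\tau_i'$ on $\CP_i^r$. Hence $p'^{-1}(X^\circ)$ is the inverse image under $p$ of the open set on which the $i$-th entry is at most $r$. Moreover, $p$ maps $p'^{-1}(X^\circ\cap Y)$ properly and bijectively onto $Y_{i,r}\setminus Y_{i,r+1}$.

Over $X^\circ$, the quotient $\ker\tau_i'/\im\sigma_i'$ is a vector bundle. By Lemma \ref{lem:hecke}(2), the map $p'$ is there a disjoint union of products of Grassmann bundles. Their tautological bundles are the $Q_i(c)$, with $c$ taken modulo the $d_i$-th roots of unity.

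If $\psi$ is the $m$-th power sum, then
\[
\ch_g\psi(Q)=\sum_{c,k}c^{md_i}(md_i)^k\ch_kQ_i(c).
\]
Letting $m$ vary, we see that the algebra $\ch_g\mathbf S_r(Q)$ contains every $\ch_kQ_i(c)$. In particular it contains the idempotents which separate the Grassmann bundles. By the Grassmann bundle formula, the classes $\ch_g\psi(Q)\cap p'^*\alpha$ with $\alpha\in\bar H(X^\circ\cap Y)$ span $\bar H(p'^{-1}(X^\circ\cap Y))$. They still span after multiplication by the invertible class $\td_gT_p$. Finally, each $\alpha$ extends to $Y(v-re_i)$ by \eqref{eq:exact}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:std}}
On the finite-dimensional space $M_g(v)$, the series $\Psi_i^+(z)$ is the expansion at $\infty$ of the rational function $\prod_{u\in\CC_i}(1-u/z)$. The span of its coefficients therefore contains the leading coefficient at $0$, which is $\pm\det\CC_i$. So $(\det\CC_i)^{\pm1}$ acts on $M_g(v)$ through $\U_\ep$. By Proposition \ref{prop:div}, the operators $\mathsf E_i^r(\psi)$ and $\mathsf F_i^r(\psi)$ also act on each $M_g(v)$ through $\U_\ep$.

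For $v\neq0$, every point of $\Lambda(v)$ has a nonzero top, since $\bi=0$ and $B$ is nilpotent. By Proposition \ref{prop:free}, we have $M_g=\bar H(\Lambda^g)$. So Lemma \ref{lem:gen} shows that $M_g$ is generated by the class of the point $X(0)$. There $\CC_i=W_i$, which gives the Drinfeld polynomials.

The graded dimension is given by Proposition \ref{prop:free}. The expected dimension of the quiver variety containing $X(v+re_i)$ is a quadratic function of $r$ with negative leading coefficient. So $X(v+re_i)$ is empty for large $r$, and $M_g$ is integrable. This proves (1).

Consider on $M_g$ the form
\[
\langle\alpha,\beta\rangle=\int_{X^g}\alpha\,\beta\,\td_gTX.
\]
It is well defined because each $\Lambda(v)^g$ is compact, and it has the same radical as the intersection form. By the projection formula, $\mathsf E_i^r(\psi)$ and $\mathsf F_i^r(\psi)$ are adjoint, while multiplication operators are self-adjoint. So the orthogonal complement of a submodule is a submodule. The radical is thus a proper submodule. Conversely, a proper submodule has zero component in degree $0$. Its orthogonal complement then contains the generator of $M_g$, and so is all of $M_g$. This proves (2).\qed

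\subsection{Proof of Theorem \ref{thm:KL}}
We recall two facts on quiver varieties of finite type \cite[\S3]{N98}. For a point of $\M$, let $V^0$ be the smallest $B$-stable subspace containing $\im\bi$. First, $B$ is nilpotent on $V/V^0$. Second, two points have the same image under $\pi$ if and only if their restrictions to $V^0$ are isomorphic.

It follows that each fibre of $\pi$ in $X^g$ contains exactly one regular point, of some degree $v^0$. All its other points have larger degree. Also, $\pi$ maps the regular locus of $X(v^0)^g$ homeomorphically onto an open subset of $\pi(X(v^0)^g)$.

By the decomposition theorem, we have
\[
\pi_*\C_{X^g}\cong\bigoplus_\varphi L_\varphi\otimes\IC_\varphi
\]
up to shifts, with distinct simple perverse sheaves $\IC_\varphi$ and nonzero spaces $L_\varphi$. Let $\mathbf A=H_*(X^g\times_{\M_0}X^g)$ be the convolution algebra. By \cite[\S8.6]{CG}, the $L_\varphi$ are the simple $\mathbf A$-modules. Furthermore, the $\mathbf A$-module $M_x=H_*(\pi^{-1}(x)\cap X^g)$ has a decreasing filtration by submodules, with successive quotients
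\begin{equation}\label{eq:gr}
\mathrm{gr}^kM_x=\bigoplus_\varphi L_\varphi\otimes H^k(\iota_x^!\IC_\varphi).
\end{equation}

Let $\mathbf H\subset\mathbf A$ be the subalgebra generated by the following elements:
\begin{itemize}
\item the idempotents of the degrees $v$;
\item $\ch_g(\det\CC_i)^{\pm1}$ and $\ch_g$ of the coefficients of $\Psi_i^\pm(z)$;
\item the classes which define $\mathsf E_i^r(\psi)$ and $\mathsf F_i^r(\psi)$.
\end{itemize}
In finite type, the degree is determined by the weight. So, by the previous subsection, $\mathbf H$ and $\U_\ep$ have the same image in $\End(M_g)$. Exchange the two factors and conjugate by $\td_gTX$. This defines an anti-involution of $\mathbf A$ which exchanges $\mathsf E_i^r(\psi)$ with $\mathsf F_i^r(\psi)$, and hence preserves $\mathbf H$.

Fix $\varphi$. Let $Z$ be the support of $\IC_\varphi$, let $m=\dim Z$, and let $x$ be a general point of $Z$. Let $v^0$ be the degree of the regular point over $x$. By the cosupport condition, $H^k(\iota_x^!\IC_{\varphi'})=0$ for all $k<m$ and all $\varphi'$. On the other hand, $H^m(\iota_x^!\IC_\varphi)\ne0$. So \eqref{eq:gr} gives a surjection of $\mathbf A$-modules $M_x\to L_\varphi$.

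This surjection remains onto when restricted to $\bar H(\pi^{-1}(x)\cap X^g)$. Indeed, the summand of $\pi_*\C_{X^g}$ with strict support $Z$ comes from pure Hodge modules \cite{Sa}. Near $x$ these are variations of Hodge structure. So their costalks at $x$ are pure, and they lie in the lowest weight part of $M_x$.

By Lemma \ref{lem:gen}, the lowest weight part is generated under the $\mathsf F_i^r(\psi)$ by the class of the regular point. Hence $L_\varphi$ lives in degrees $v\ge v^0$, its part $L_\varphi(v^0)$ is a line, and this line generates $L_\varphi$ over $\mathbf H$.

The dual of $L_\varphi$, formed with the anti-involution, is a simple $\mathbf A$-module with the same graded dimension. So it too is generated over $\mathbf H$ by its part of degree $v^0$. A proper $\mathbf H$-submodule of $L_\varphi$ vanishes in degree $v^0$, so its annihilator is the whole dual. Therefore $L_\varphi$ is a simple $\mathbf H$-module.

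Since $L_\varphi(v^0)\ne0$, a shift of $\IC_\varphi$ is a summand of $\pi_*\C_{X(v^0)^g}$. Near $x$, this direct image is a constant sheaf on the image of the regular locus. So $\IC_\varphi=\IC_O$, where $O$ is the component containing the regular point over $x$. For the same reason, every $O\in\mathbf O$ occurs.

The support of $\IC_O$ is a cone, so $\iota_0^!\IC_O\neq0$. By \eqref{eq:gr} for $x=0$, the space $L_\varphi$ is a subquotient of $M_g$, and hence a simple $\U_\ep$-module. Its highest weight vector is the image of the class of a point of $O$. So its Drinfeld polynomials are $P_O$, and $L_\varphi\cong L(P_O)$. The theorem now follows from \eqref{eq:gr} for $x=0$.\qed

\end{document}
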